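\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\jpsi}{J/\psi}
\newcommand{\cpair}{c\bar c}
\newcommand{\eq}[1]{Eq.\ (\ref{#1})}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\br}{{\bf r}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\sub}[1]{\bigskip{\sc #1}\medskip}

\begin{document}

\centerline{\Large\bf Hot Spots in Subthreshold Charmonium Production}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
I show that charmonium production far below threshold selects compact groups of nucleons, with rescattering included to all orders. Below the threshold for $k$ nucleons at rest, the amplitude is given by configurations in which at least $k+1$ nucleons are close together, up to two explicitly bounded terms. One falls exponentially with the radius allowed for the group. The other represents Fermi motion and falls exponentially with the depth below threshold. The proof holds for any nucleus described by relativistic kinetic energies and local forces, with arbitrary cores and meson exchange tails. The size of the group is set by the depth below threshold, and does not shrink with the quark mass or the photon virtuality. It is essential that the photon couples directly to charm: through an intermediate antiproton, a 5.77 GeV photon can make a $\jpsi$ on two nucleons any distance apart.
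\end{abstract}

\subsubsection*{1.\ \ \ Introduction}

Experiments at Jefferson Lab have now measured $\jpsi$ photoproduction close to its threshold of 8.2 GeV, on protons \cite{gluex} as well as on neutrons \cite{clas}. On a nucleus the reaction is possible at lower energies. A search on carbon with photons below 5.76 GeV found no events \cite{bosted}, but a signal of about three standard deviations has since been seen on light nuclei between 7 and 8.2 GeV \cite{pybus}.

A main motivation for these measurements goes back to Hoyer \cite{hoyer}. The momentum missing below threshold could come from a local `hot spot', or it could be collected along an extended path, with the nucleus acting as a `femtoaccelerator'. Hoyer argued that the short creation time $1/m_c$ of the $\cpair$ pair eliminates the second mechanism. A yield in excess of Fermi motion would then signal hot spots, and virtual photons would select ones smaller than $1/m_c$. The argument is qualitative. It does not say how large the extended contribution can be, nor how many nucleons a hot spot must contain. Production over an extended region is in fact still listed among the possible explanations of the data \cite{pybus}.

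Here I prove a quantitative form of the hot spot hypothesis, \eq{main} below. The proof is given in nuclear many-body theory, not in QCD. It also shows that two parts of the original argument need revision. Local creation of the pair is by itself not sufficient, and the size of the hot spot is not governed by $m_c$.

\subsubsection*{2.\ \ \ $\jpsi$ Production below Threshold}

\sub{2.1\ \ Kinematics}

Let the photon have energy $\nu$, momentum $q$ along the $z$-axis and virtuality $Q^2=q^2-\nu^2$. I denote the nucleon and $\jpsi$ masses by $m$ and $M$. A $\jpsi$ and $k$ nucleons with total energy $\nu+km$ can carry at most the momentum of a single body of mass $M+km$. They thus fall short of the photon momentum by
\begin{equation}
y_k=q-\sqrt{(\nu+km)^2-(M+km)^2}\ . \label{depth}
\end{equation}
This `depth' is positive below the threshold $\nu_k=M+(M^2+Q^2)/2km$. For real photons $\nu_k=8.21$, 5.65 and 4.80 GeV for $k=1,2,3$. The depth $y_1$ is 0.16 GeV at $\nu=7$ GeV and 0.36 GeV at $\nu=6$ GeV. If $M$ or $Q$ becomes large at fixed $\zeta=\nu/\nu_1$, the depth stays finite:
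\begin{equation}
y_k\to m\,(1/\zeta-k)\ . \label{limit}
\end{equation}

\sub{2.2\ \ The Impulse Approximation}

Most predictions fold the free cross section with a nuclear momentum distribution or spectral function \cite{bosted,bchl,paryev,hatta}. The nuclear gluon distribution has also been used \cite{braun}. Hatta {\it et al.}\ \cite{hatta} find that short range correlated pairs dominate near 7 GeV, with a cross section of 3.2 pb per nucleon on the deuteron. The data lie somewhat above the impulse approximation, although the errors are large \cite{pybus}.

In this approach the link between high momentum and short distance rests on the asymptotic behavior of the wave function \cite{amado,fss}. That behavior gives no bound on the corrections at the finite momenta (\ref{limit}). Moreover, the transfer of momentum by rescattering is left out from the start.

\sub{2.3\ \ Rescattering}

The same problem arises in electron scattering at $x>1$. Frankfurt, Strikman and collaborators \cite{fss,fsds} argued that the struck nucleon is far off shell, and must first rescatter within a distance of order $1/y_1$ (see also Ref.\ \cite{review}). Theirs is the closest precursor of the present result, and the scale $1/y_1$ is due to them. Their argument is a space-time estimate, supported by the single rescattering diagram. Eikonal calculations indicate that rescattering is actually the dominant mechanism for $x\gtrsim 1.5$ \cite{benhar}. A sequence of few-body thresholds like $\nu_k$ is known also from the response of dilute atomic gases at asymptotically large momentum \cite{son}.

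I am not aware of an earlier bound which holds at finite depth, to all orders in the interaction, and for every $k$.

\subsubsection*{3.\ \ \ Production off Hot Spots}

\sub{3.1\ \ The Nuclear Model}

The Hamiltonian $H$ consists of the kinetic energy $T=\sum_i(m_i^2+\bp_i^2)^{1/2}$, with all $m_i\ge m$, and of translation invariant local potentials. These may depend on spin and isospin, and may include many-body forces. I take them to be bounded, but the height of the cores will not appear in any estimate. The total momentum is held fixed. The normalized ground state $\Psi$ is at rest and has energy $M_A$.

The photon converts nucleon 1 into a nucleon and a $\jpsi$,
\begin{equation}
J\Psi=e^{iqz_1}\,\Gamma(\br_\psi-\br_1)\,\Psi\ ,\qquad
\int d^3r\,\Gamma^\dagger\Gamma\le 1\ . \label{vertex}
\end{equation}
The spin matrix $\Gamma$ vanishes beyond a distance $\ell$, and the overall coupling has been divided out. Both products subsequently interact with the other nucleons. Let $\Pi$ project on final states with $H\le M_A+\nu$. Then
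\begin{equation}
R(q,\nu)=\|\Pi J\Psi\|^2 \label{resp}
\end{equation}
is the incoherent response per nucleon, integrated over energy transfers up to $\nu$ at fixed $q$. The full amplitude is a sum over the struck nucleon, and the result below applies to each term of that sum.

If the $\jpsi$ is assumed to escape freely, one may drop its coordinate, put $M=0$, and take $(\nu,q)$ to be the four-momentum left in the nucleus. By the argument of section 2.1, the depth of this transfer is at least that of the photon. In this form the result applies to yields from a bremsstrahlung beam of real photons, and also to quasielastic electron scattering.

By a {\em cluster} $C$ I mean a set of $n\le k$ nucleons which includes nucleon 1, together with the $\jpsi$ in the final state. Choose a core radius $r_c$, a length $a$ and a momentum $\kappa<m$, such that $\kappa a\le\pi/6$ and $2\kappa\ell\le1$. The proximity of the other nucleons to $C$ is measured by
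\begin{equation}
N_C=\sum_{i\in C,\ j\notin C}\frac{\theta(r_{ij})}{\theta(r_c)}\ ,\qquad
\theta(r)=\frac{2\kappa r}{\sinh 2\kappa r}\ . \label{prox}
\end{equation}
Note that $N_C\ge1$ whenever an outside nucleon is within $r_c$ of the cluster. For each cluster, in both the initial and the final state, I write
\begin{equation}
H=T_C+H_{out}+U_C+V_C\ .
\end{equation}
Here $T_C$ is the kinetic energy of the cluster, and $H_{out}$ is the Hamiltonian of the remaining nucleons, acting on antisymmetric states. There are two assumptions.

\begin{itemize}
\item[{\em (i)}] {\em Soft forces.} $U_C$ contains the forces within $C$ and the smooth part of those between $C$ and the outside. It is bounded and analytic under a common shift $z_i\to z_i+i\sigma$ of the members of $C$ for $|\sigma|\le a$, and in this strip
\begin{equation}
H_{out}+\re U_C\ \ge\ M_A-nm-u\ , \label{soft}
\end{equation}
where $\re O=(O+O^\dagger)/2$ and $u\ge0$.

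\item[{\em (ii)}] {\em Hard forces.} $V_C$ is arbitrary where $N_C\ge1$. Elsewhere its matrix norm is at most $V_0N_C$.
\end{itemize}

The constant $u$ measures the depth of the soft potential. It is finite for any nucleus, and for saturating forces it is not expected to grow with $A$. If $U_C=0$ one may take $u=0$, since the nucleus is bound.

Meson exchange forces with any bounded core satisfy both assumptions. In
\begin{equation}
\frac{e^{-m_\pi r}}{r}=\frac{2}{\sqrt\pi}\int_0^\infty dt\ e^{-t^2r^2-m_\pi^2/4t^2}
\end{equation}
the part $t<1/a$ is an entire function of $\br$, which grows by at most a factor $e$ in the strip. The remainder is less than $e^{-r^2/a^2}/r$, and hence less than a multiple of $\theta(r)$ for $r>r_c$. Tensor forces are split by differentiating this formula. Thus $r_c$ need not be as large as the range of the force.

\sub{3.2\ \ Dominance of Hot Spots}

A hot spot must be defined with a smooth boundary, since a sharp one would itself supply momentum. Choose a radius $r_0\ge r_c$. For given positions of the nucleons, imagine linking each pair independently with probability
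\begin{equation}
\lambda(r_{ij})=\frac{\theta(r_{ij})}{\theta(r_{ij})+\theta(r_0)}\ .
\end{equation}
This equals $1/2$ at $r_0$ and falls exponentially beyond it. Let $\chi(\br_1,\ldots,\br_A)$ be the probability that nucleon 1 belongs to a connected group of at least $k+1$ nucleons. Then $0\le\chi\le1$, and $\chi\Psi$ is the hot spot component of the target.

The result is that, for any $1\le k<A$ and $\nu>M$, {\em the contribution of the rest of the wave function obeys}
\begin{equation}
\boxed{\ \|\Pi J(1-\chi)\Psi\|\ \le\ {\cal E}\equiv A^{k-1}\left[\,3c\,\sqrt{\frac{\theta(r_0)}{\theta(r_c)}}+\frac43\,e^{-a(q-p_f-p_i)}\right]\ } \label{main}
\end{equation}
The constants are
\begin{align}
\epsilon&=u+\Lambda\ , & \Lambda&=2\big(m-\sqrt{m^2-\kappa^2}\,\big)\ ,\nonumber\\
p_i&=\sqrt{(km+\epsilon)^2-(km)^2}\ , & p_f&=\sqrt{(km+\nu+\epsilon)^2-(km+M)^2}\ ,\label{const}\\
c&=4+(16\kappa+V_0)\,\frac{a}{v}\ , & v&=\min\Big(\frac{p_i}{km+\epsilon}\,,\ \frac{p_f}{km+\nu+\epsilon}\Big)\ .\nonumber
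\end{align}
The square root in \eq{main} is at most $(r_0/r_c)^{1/2}e^{-\kappa(r_0-r_c)}$. The second term represents Fermi motion. For $\epsilon=0$ its exponent is $-ay_k$, while for $k=1$ and $\epsilon=40$ MeV one has $p_i=0.28$ GeV, a typical Fermi momentum.

The bound has several consequences.

\begin{itemize}
\item {\em There is no femtoaccelerator for directly produced charm.} The final states in \eq{main} contain all rescatterings of the $\jpsi$ and of the nucleons. Yet for $k=1$ neither $A$ nor the length of the nucleus appears, except through the force parameters $u$ and $V_0$. Rescattering may well be important, but beyond Fermi motion it can only enhance production which started on a hot spot.

\item {\em Each threshold requires one more nucleon.} Sufficiently far below $\nu_2$ three nucleons must be close together, below $\nu_3$ four, and so on. The factor $A^{k-1}$ changes the required radius and depth only logarithmically.

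\item {\em The yield bounds the probability of hot spots.} Since $\|\Pi J\chi\Psi\|^2\le\langle\Psi|\chi|\Psi\rangle$, a response $R>{\cal E}^2$ implies
\begin{equation}
\langle\Psi|\chi|\Psi\rangle\ \ge\ \big(\sqrt R-{\cal E}\big)^2\ . \label{prob}
\end{equation}

\item {\em The bound is uniform in $M$ and $Q^2$.} In the limit (\ref{limit}), $c$ stays finite and $q-p_f-p_i\to y_k-\epsilon-p_i$.
\end{itemize}

The constants have not been optimized. For realistic parameters $c$ is of order 20, and the first term is small only when $r_0$ is many fermi. At the energies of Ref.\ \cite{pybus} the second term is not small either, as $y_1$ lies below the Fermi momentum. Thus \eq{main} establishes the mechanism and its scaling, but does not constrain the present data numerically.

The proof takes up the next three subsections. It uses the method of exponential weights \cite{agmon}, applied to a distance and to a momentum. Related estimates for the relativistic kinetic energy are found in Refs.\ \cite{cms,bfg}.

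\sub{3.3\ \ The Cost of Isolating a Cluster}

Fix a cluster $C$, let $P$ be its total momentum along $z$, and define
\begin{equation}
W=\frac{N_C}{1+N_C}\ ,\qquad w=\sqrt W\ ,\qquad f=(1-2W)_+^2\ .
\end{equation}
The cutoff $f$ vanishes for $N_C\ge1$, and
\begin{equation}
0\le1-f\le4W\ ,\qquad fN_C\le W\ . \label{cut}
\end{equation}
To keep $w^{-1}$ bounded I add a small constant to $N_C$, which is sent to zero at the end. I shall need three inequalities:
\begin{align}
\re(wTw^{-1})&\ge T-\Lambda\ ,\label{w1}\\
\|w^{-1}[T,f]w^{-1}\|&\le16\kappa\ ,\label{w2}\\
\re(we^{\pm aP}w^{-1})&\ge\cos(\kappa a)\,e^{\pm aP}\ .\label{w3}
\end{align}
None of them depends on the number of nucleons. The reason is that $1/\theta(r)$ is the average of $e^{2\kappa\bn\cdot\br}$ over unit vectors $\bn$. Hence $W$ is built, by positive sums and reciprocals, from constants and from the exponentials
\begin{equation}
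e^{2\kappa\bn\cdot(\br_i-\br_j)}\ ,\qquad i\in C,\ j\notin C\ . \label{plane}
\end{equation}
Each inequality follows from a property of these exponentials which is trivial for constants and survives both operations.

{\em Proof of \eq{w1}.} The kinetic energy has the standard representation \cite{cms,ll}
\begin{equation}
\sqrt{m_i^2+\bp^2}-m_i=\int d^3\xi\,\rho_i(\xi)\,(1-\cos\bp\cdot\bxi)\ ,\qquad
\rho_i(\xi)=\frac{m_i^2K_2(m_i\xi)}{2\pi^2\xi^2}>0\ . \label{levy}
\end{equation}
Let $X$ be a configuration, and $X'$ the same configuration with particle $i$ moved by $\bxi$. For a test function $g$, \eq{levy} shows that $\langle g|T-\re(wTw^{-1})|g\rangle$ is at most
\begin{equation}
I_w[g]=\sum_i\int dX\,d^3\xi\ \rho_i(\xi)\,\frac{[w(X)-w(X')]^2}{2w(X)w(X')}\,|g(X)|\,|g(X')|\ .
\end{equation}
The property to be shown is $I_w[g]\le\Lambda\|g\|^2$. For the exponential (\ref{plane}) only two particles contribute. By \eq{levy} at imaginary momentum, each gives at most $\|g\|^2$ times
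\[
\int d^3\xi\,\rho_i(\xi)\,(\cosh\kappa\bn\cdot\bxi-1)=m_i-\sqrt{m_i^2-\kappa^2}\le\Lambda/2\ .
\]
Reciprocals are harmless, since $I_{1/w}=I_w$. If $w^2=\sum_\alpha w_\alpha^2$, the triangle inequality gives $[w(X)-w(X')]^2\le\sum_\alpha[w_\alpha(X)-w_\alpha(X')]^2$. Therefore $I_w[wg]\le\sum_\alpha I_{w_\alpha}[w_\alpha g]\le\Lambda\|wg\|^2$.

{\em Proof of \eq{w2}.} Here the property is $\pm i[T,W]\le4\kappa W$. It is linear in $W$, and carries over to $1/W$ because $[T,W^{-1}]=-W^{-1}[T,W]W^{-1}$. For the exponential (\ref{plane}), $w^{-1}[T,W]w^{-1}$ is a sum of two terms of the form $\pm2iE_2$, where
\[
E_1+iE_2=\sqrt{m_i^2+(\bp_i+i\kappa\bn)^2}\ .
\]
Now $E_1^2-E_2^2=m_i^2+\bp_i^2-\kappa^2$ and $|E_1E_2|\le\kappa|\bp_i|$. These are incompatible with $|E_2|>\kappa$, which proves the property.

Next write $f=\phi(W)$ with $\phi'(x)=-4(1-2|x|)_+$. The triangle function has a positive Fourier transform, so $\phi'(x)=-4\int e^{isx}d\omega(s)$ with $\omega$ a probability measure. Hence
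\[
[T,f]=-4\int d\omega(s)\int_0^1dt\ e^{istW}\,[T,W]\,e^{is(1-t)W}\ ,
\]
and \eq{w2} follows.

{\em Proof of \eq{w3}.} When the cluster is shifted by $i\sigma$ along $z$, with $|\sigma|\le a$, the exponentials (\ref{plane}) acquire a phase of at most $2\kappa|\sigma|\le\pi/3$. Sums and reciprocals stay in this sector. Thus $W$ is analytic and non-zero in the strip, with $|\arg W|\le2\kappa|\sigma|$. In the identity
\[
we^{-aP}w^{-1}=e^{-aP/2}\ \frac{w(z-ia/2)}{w(z+ia/2)}\ e^{-aP/2}
\]
the middle factor equals $\exp[-i\arg W(z+ia/2)]$, whose real part is at least $\cos\kappa a$. The other sign is treated in the same way.

\sub{3.4\ \ The Hot and Cold Parts of a State}

Let $\Phi=\Pi\Phi$ be a normalized final state. I shall split it as $\Phi=\Phi_h+\Phi_c$. In the hot part the cluster is close to another nucleon, and in the cold part it has limited momentum:
\begin{equation}
\|w^{-1}\Phi_h\|\le c\ ,\qquad \|e^{a(P-p_f)}\Phi_c\|\le\frac{1}{\cos\kappa a}\ . \label{splitf}
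\end{equation}
In this subsection $p_i$, $p_f$ and $c$ are evaluated with $k$ replaced by the number $n$ of nucleons in $C$. All three increase with $n$, so the bounds remain true with the values (\ref{const}).

Put $H'=H-M_A-\nu$ and $v_f=p_f/(nm+\nu+\epsilon)$. The triangle inequality, followed by the tangent at $P=p_f$, gives
\[
T_C\ \ge\ \sqrt{(nm+M)^2+P^2}\ \ge\ nm+\nu+\epsilon+v_f(P-p_f)\ .
\]
Together with \eq{soft} this implies that, throughout the strip,
\begin{equation}
\re(H'-V_C)\ \ge\ \Lambda+v_f(P-p_f)\ . \label{forbid}
\end{equation}
Momenta above $p_f$ are thus energetically forbidden unless the hard force acts. I make the remaining momenta forbidden as well, by defining
\begin{equation}
K=H'-V_C+B\ ,\qquad B=\frac{v_f}{a\cos\kappa a}\,e^{-a(P-p_f)}\ .
\end{equation}
All potentials commute with $w$. Eqs.\ (\ref{w1}), (\ref{w3}) and (\ref{forbid}) therefore give
\[
\re(w^{-1}Kw)=\re(wKw^{-1})\ \ge\ \frac{v_f}{a}\left[a(P-p_f)+e^{-a(P-p_f)}\right]\ \ge\ \frac{v_f}{a}\ .
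\]
Conjugation with $e^{aP}$ only shifts the argument of $U_C$ to the edge of the strip, so $\re(e^{aP}Ke^{-aP})\ge v_f/a$ as well. For $\tau\ge0$ it follows that
\begin{equation}
\|w^{-1}e^{-\tau K}w\|\le e^{-\tau v_f/a}\ ,\qquad
\|e^{aP}e^{-\tau K}e^{-aP}\|\le e^{-\tau v_f/a}\ . \label{semi}
\end{equation}

Now $Kf-fH'=D+Bf$, where $D=[T,f]-fV_C$. By Eqs.\ (\ref{cut}) and (\ref{w2}) and assumption {\em (ii)}, $\|w^{-1}D\|\le16\kappa+V_0$. Moreover $\|e^{\tau H'}\Phi\|\le1$, since $\Phi$ contains no energies above $M_A+\nu$. Integrating the $\tau$-derivative of $e^{-\tau K}fe^{\tau H'}\Phi$ from 0 to $\infty$ gives $\Phi=\Phi_h+\Phi_c$ with
\begin{align}
\Phi_h&=(1-f)\Phi+\int_0^\infty d\tau\ e^{-\tau K}D\,e^{\tau H'}\Phi\ ,\nonumber\\
\Phi_c&=\int_0^\infty d\tau\ e^{-\tau K}Bf\,e^{\tau H'}\Phi\ .
\end{align}
(Since $B$ is unbounded, the second line is understood in scalar products with vectors in its domain.) By Eqs.\ (\ref{cut}) and (\ref{semi}), $\|w^{-1}\Phi_h\|\le4+(16\kappa+V_0)a/v_f$. The second bound in \eq{splitf} follows from \eq{semi}, because $e^{a(P-p_f)}B$ is the constant $v_f/(a\cos\kappa a)$.

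The same argument applies to the ground state, with $\nu=M=0$ and $P$ replaced by $-P$. It gives $\Psi=\Psi_h+\Psi_c$ with
\begin{equation}
\|w^{-1}\Psi_h\|\le c\ ,\qquad \|e^{-a(P+p_i)}\Psi_c\|\le\frac{1}{\cos\kappa a}\ . \label{spliti}
\end{equation}

\sub{3.5\ \ The Sum over Clusters}

Let $\chi_C$ be the probability that the group connected to nucleon 1 is exactly $C$. Then $1-\chi=\sum_C\chi_C$, where the sum runs over at most $A^{k-1}$ clusters. Each term has the form
\begin{equation}
\chi_C=G_C\prod_{i\in C,\ j\notin C}\frac{1}{1+\theta(r_{ij})/\theta(r_0)}\ , \label{chic}
\end{equation}
where $G_C\le1$ depends only on the relative positions within $C$. With $\eta=\theta(r_0)/\theta(r_c)$ one has $\chi_C\le(1+N_C/\eta)^{-1}$. Since $W\le N_C$,
\begin{equation}
\chi_Cw\le\tfrac12\sqrt\eta\ ,\qquad \chi_Cw^2\le\eta\ . \label{small}
\end{equation}
The $\jpsi$ is created within $\ell$ of nucleon 1, and $|\theta'/\theta|\le2\kappa$. The vertex thus increases $N_C$ and $W$ by at most a factor $1+e<4$, so that $\|wJg\|\le2\|wg\|$ for any $g$.

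Using the decompositions which belong to $C$,
\begin{align}
\langle\Phi|J\chi_C|\Psi\rangle={}&\langle\Phi|J\chi_C|\Psi_h\rangle+\langle\Phi_h|J\chi_C|\Psi\rangle\nonumber\\
&-\langle\Phi_h|J\chi_C|\Psi_h\rangle+\langle\Phi_c|J\chi_C|\Psi_c\rangle\ .
\end{align}
Put $\delta=c\sqrt\eta$. By Eqs.\ (\ref{splitf}), (\ref{spliti}) and (\ref{small}), the first three terms are at most $\delta/2$, $\delta$ and $2\delta^2$ in modulus. Their sum is at most $3\delta$ if $\delta\le3/4$. For larger $\delta$ the left hand side, being at most 1, is itself less than $3\delta$.

In the last term I use that $J$ raises $P$ by $q$,
\[
e^{-aP}J\chi_C\,e^{aP}=e^{-aq}\,J\,\chi_C(z+ia)\ .
\]
The shift leaves $G_C$ unchanged, and every $\theta(r_{ij})$ in \eq{chic} keeps a positive real part. Hence $|\chi_C(z+ia)|\le1$, and
\begin{equation}
|\langle\Phi_c|J\chi_C|\Psi_c\rangle|\le\frac{e^{-a(q-p_f-p_i)}}{\cos^2\kappa a}\le\frac43\,e^{-a(q-p_f-p_i)}\ .
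\end{equation}
Summing over $C$ and maximizing over $\Phi$ completes the proof of \eq{main}.

\sub{3.6\ \ The Size of the Hot Spots}

Suppose that the forces vanish beyond $r_c$ and that the $\jpsi$ escapes freely. For $k=1$ one then has $u=V_0=0$, and $a$ may be chosen freely. With $\kappa=\pi/6a$, \eq{main} shows that a given accuracy is reached when $r_0-r_c$ is of order $1/y_1$, up to logarithms.

A sharp version can be given in the usual impulse approximation, with a non-relativistic ground state. Only components in which the struck nucleon has $p_z\le-y_1$ contribute there. Let $s$ be the amount by which the transverse distance to its nearest neighbor exceeds $r_c$, with $s=0$ if it does not. Since $s$ commutes with $p_z$, it has a probability distribution at each value of $p_z$. For any local force of range $r_c$ this distribution satisfies
\begin{equation}
\langle s^2\rangle\le\frac{1}{\mu^2}\ ,\qquad
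{\rm Prob}(s>s_0)\le\frac{1}{\cosh^2\mu s_0}\ ,\qquad
\mu^2=mS+\frac{A\,p_z^2}{2(A-1)}\ , \label{size}
\end{equation}
where $S$ is the nucleon separation energy.

To see this, take a function $F(s)$ with $F(0)=0$. On its support nucleon 1 feels no force, whatever the value of $z_1$. Each Fourier component $\Psi_p$ in $z_1$ therefore obeys $h\Psi_p=0$ there, with $h=T_1+H_{out}-M_A$. An integration by parts gives
\[
\langle F\Psi_p|h|F\Psi_p\rangle=\frac{1}{2m}\sum_i\|(\nabla_iF)\Psi_p\|^2=\frac1m\|F'\Psi_p\|^2\ ,
\]
since only nucleon 1 and its nearest neighbor contribute. The separation energy and the longitudinal kinetic energies give $h\ge\mu^2/m$, so $\mu^2\langle F^2\rangle\le\langle F'^2\rangle$. The choices $F=s$ and $F=\sinh[\mu\min(s,s_0)]$ yield \eq{size}. For carbon at $\nu=6$ GeV, $1/\mu<0.7$ fm.

This scale cannot be reduced. For a deuteron bound by a force of zero range, $\Psi\propto e^{-\gamma r}/r$ with $\gamma^2=mS$. Then $\Psi_p\propto K_0(\mu s)$, which has precisely the exponential rate of \eq{size}, and $\langle s^2\rangle=2/(3\mu^2)$. At $\nu=6$ GeV and $p_z=-y_1$ the rms separation is 0.45 fm, whereas $1/m_c\simeq0.13$ fm. By \eq{limit} it remains finite when $M$ or $Q$ is increased at fixed $\zeta$. Smaller groups of nucleons are thus selected by going further below threshold, and not by using a harder probe. This does not preclude that the quarks {\em within} the struck nucleon are in a compact configuration \cite{hoyer,bchl}.

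\sub{3.7\ \ A Femtoaccelerator for Charm}

The vertex (\ref{vertex}) assumes that charm is created where the photon is absorbed. This assumption cannot be dropped. Consider the two steps
\begin{equation}
\gamma+N\to\bar p+p+N\ ,\qquad \bar p+p\to\jpsi\ ,
\end{equation}
on two nucleons at rest. (Charmonium formation in $\bar pA$ collisions, and secondary charm production in $AA$ collisions, are discussed in Ref.\ \cite{twostep}.) The second step requires an antiproton with energy $\bar E=M^2/2m-m=4.17$ GeV and momentum $\bar P=\beta M^2/2m$, where $\beta=(1-4m^2/M^2)^{1/2}$. The first step can provide it if the recoiling pair has a mass of at least $2m$. For a real photon and a forward antiproton this means
\[
2m^2+2m\nu-2m\bar E-2\nu(\bar E-\bar P)\ \ge\ 4m^2\ ,
\]
or
\begin{equation}
\nu\ \ge\ \frac{M^2}{4m}\Big(1+\frac1\beta\Big)=5.77\ {\rm GeV}\ .
\end{equation}
This is only 0.12 GeV above the two-nucleon threshold. The antiproton is on shell, so the nucleons may be arbitrarily far apart. The $\cpair$ pair is nevertheless created locally.

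The rate is small. The Breit--Wigner formula with $\Gamma(\jpsi\to p\bar p)\simeq0.2$ keV \cite{pdg} gives
\[
\int d\bar E\ \sigma(\bar pp\to\jpsi)=\frac{M}{m}\,\frac{6\pi^2\,\Gamma(\jpsi\to p\bar p)}{M^2-4m^2}\simeq2.5\ {\rm nb\,GeV}\ .
\]
As a rough estimate, take a proton density of 0.08 fm$^{-3}$, a path of 5 fm and no absorption. An assumed antiproton yield of 100 nb/GeV then leads to only 0.01 pb per nucleon. The mechanism should thus be negligible at present energies, although it grows with the size of the nucleus.

\subsubsection*{4.\ \ \ Summary}

For a nucleus with local forces, and charm created at the photon vertex, the hot spot interpretation of subthreshold production is a theorem. Below the threshold for $k$ nucleons the amplitude comes from groups of at least $k+1$ nearby nucleons, up to the two exponential terms of \eq{main}. This holds to all orders in the rescattering of the $\jpsi$ and the nucleons, and for any strength of the nuclear cores. A yield above these terms gives a lower bound on the probability of such groups.

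The reason is energy conservation, rather than the short creation time of the charm quarks. A cluster which is out of reach of the hard forces has limited momentum, both before and after the collision. Below threshold the two limits cannot accommodate the photon momentum. The size of a hot spot is accordingly set by the nuclear forces and the depth below threshold, and not by $m_c$ or $Q^2$.

Production through an intermediate antiproton evades the argument, at a rate which is estimated to be very small. It remains to sharpen the constants to the level needed for data analysis, to include momentum dependent forces, and to find a corresponding statement for quarks and gluons.

\begin{thebibliography}{99}

\bibitem{gluex} S. Adhikari {\it et al.}\ (GlueX), Phys.\ Rev.\ {\bf C108} (2023) 025201.

\bibitem{clas} R. Tyson {\it et al.}, arXiv:2609.03579.

\bibitem{bosted} P. Bosted {\it et al.}, Phys.\ Rev.\ {\bf C79} (2009) 015209, arXiv:0809.2284.

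\bibitem{pybus} J. R. Pybus {\it et al.}, arXiv:2409.18463.

\bibitem{hoyer} P. Hoyer, {\em Charmonium Production at ELFE Energies}, hep-ph/9702385.

\bibitem{bchl} S. J. Brodsky, E. Chudakov, P. Hoyer and J. M. Laget, Phys.\ Lett.\ {\bf B498} (2001) 23.

\bibitem{paryev} E. Ya.\ Paryev and Yu.\ T. Kiselev, arXiv:1510.00155.

\bibitem{hatta} Y. Hatta, M. Strikman, J. Xu and F. Yuan, Phys.\ Lett.\ {\bf B803} (2020) 135321, arXiv:1911.11706.

\bibitem{braun} M. A. Braun and B. Vlahovic, Phys.\ Lett.\ {\bf B594} (2004) 105.

\bibitem{amado} R. D. Amado and R. M. Woloshyn, Phys.\ Lett.\ {\bf B62} (1976) 253.

\bibitem{fss} L. Frankfurt, M. Sargsian and M. Strikman, Int.\ J. Mod.\ Phys.\ {\bf A23} (2008) 2991, arXiv:0806.4412.

\bibitem{fsds} L. L. Frankfurt, M. I. Strikman, D. B. Day and M. Sargsian, Phys.\ Rev.\ {\bf C48} (1993) 2451.

\bibitem{review} J. Arrington, D. W. Higinbotham, G. Rosner and M. Sargsian, Prog.\ Part.\ Nucl.\ Phys.\ {\bf 67} (2012) 898.

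\bibitem{benhar} O. Benhar, arXiv:1301.3357.

\bibitem{son} D. T. Son and E. G. Thompson, Phys.\ Rev.\ {\bf A81} (2010) 063634.

\bibitem{agmon} J. M. Combes and L. Thomas, Commun.\ Math.\ Phys.\ {\bf 34} (1973) 251; S. Agmon, {\em Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton, 1982).

\bibitem{cms} R. Carmona, W. C. Masters and B. Simon, J. Funct.\ Anal.\ {\bf 91} (1990) 117.

\bibitem{bfg} S. Breteaux, J. Faupin and V. Grasselli, arXiv:2512.20488.

\bibitem{ll} E. H. Lieb and M. Loss, {\em Analysis}, 2nd ed.\ (AMS, 2001), section 7.12.

\bibitem{twostep} L. Gerland, L. Frankfurt and M. Strikman, nucl-th/0501074; J. Steinheimer, A. Botvina and M. Bleicher, arXiv:1605.03439.

\bibitem{pdg} R. L. Workman {\it et al.}\ (Particle Data Group), PTEP {\bf 2022} (2022) 083C01.

\end{thebibliography}

\end{document}
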